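# Lifting operators on $L_0$ beyond local convexity, and the vanishing of $\operatorname{Ext}(L_0,L_0)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber proved that every operator $L_0\to L_0/E$ lifts to $L_0$ when $E$ is a closed locally convex subspace. We prove lifting in an arbitrary ambient F-space, both for Faber's kernels and for all Musielak–Orlicz kernels, with no convexity or growth condition. In particular, every twisted sum of $L_0$ with itself is trivial. We determine exactly for which locally pseudoconvex $F$ the theorem holds with kernel $L_0(\Omega;F)$. For subspaces of $L_0$, the lifting property turns out to be an isomorphic invariant. It holds for the closed span of every independent sequence, but not for every subspace.

## 1. Introduction

All spaces are real. An *F-space* is a complete metrizable topological vector space, and an *operator* is a continuous linear map. We write $L_0=L_0[0,1)$, with Lebesgue measure $\mu$ and the topology of convergence in measure.

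Let $E$ be a closed subspace of an F-space $Y$, with quotient map $Q$. We say that $E$ has the *lifting property in $Y$* if every operator $T:L_0\to Y/E$ equals $QS$ for some operator $S:L_0\to Y$. The lifting is unique exactly when there is no nonzero operator $L_0\to E$.

We call $E$ a *lifting kernel* if every isomorphic copy of $E$, in every F-space, has the lifting property. In homological language, $\operatorname{Ext}(L_0,E)=0$.

### Previous results

Kalton and Peck [8, Theorem 3.6] proved the lifting property for locally bounded kernels. Peck and Starbird [11] proved it for copies of $\mathbb R^{\mathbb N}$ in $L_0$. Faber [6, Theorem 2.1] proved it for all closed locally convex subspaces of $L_0$, answering a question of Pełczyński.

Faber also remarked that his proof covers subspaces of $L_0$ that are *galbed* in Turpin's sense [13]. This means that there are $a_k>0$ such that every neighbourhood $U$ of zero contains all the sets $a_1V+\dots+a_nV$, for some neighbourhood $V$. To my knowledge, this is the strongest previous result for subspaces of $L_0$.

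Write $V^{(n)}=V+\dots+V$, with $n$ terms. All the kernels above satisfy the following condition.

> **(G)** For every neighbourhood $U$ of zero there is a neighbourhood $V$ of zero such that $U$ absorbs $V^{(n)}$ for every $n$.

In a different category, Cabello Sánchez [2] proved that extensions of $L_0$ by $L_0$ *as $L_\infty$-modules* split.

### New results

Let $(\Omega,m)$ be a complete $\sigma$-finite measure space. Let $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ be measurable in $\omega$, continuous and nondecreasing in $t$, and zero exactly when $t=0$. Put $\varphi(\omega,\infty)=\lim_{t\to\infty}\varphi(\omega,t)$ and
$$\rho(f)=\int_\Omega\varphi(\omega,|f(\omega)|)\,dm(\omega).$$
For a quasi-Banach space $(F,|\cdot|)$, the Musielak–Orlicz space $L_\varphi(F)$ consists of the strongly measurable $f:\Omega\to F$ with $\rho(\lambda f)<\infty$ for some $\lambda>0$ (see [10]). It is an F-space, and the sets
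$$W_\varepsilon=\{f:\rho(f/\varepsilon)\le\varepsilon\}$$
form a base at zero. For finite $m$ and $\varphi=\min(1,t)$, it is $L_0(\Omega;F)$.

**Theorem A.** *Every space $L_\varphi(F)$ is a lifting kernel. Liftings are unique if $\varphi(\omega,\infty)=\infty$ almost everywhere on the nonatomic part of $\Omega$.*

*In particular, $L_0$ is a lifting kernel. Thus, if $E\cong L_0$ and $Y/E\cong L_0$, then $E$ is complemented in $Y$ and $Y\cong L_0$.*

This is the main result. It assumes no module structure on $Y$, and its kernels need not satisfy (G).

The next theorem has a short proof. It contains Faber's theorem and his remark, and removes the restriction on the ambient space.

**Theorem B.** *Every F-space satisfying (G) is a lifting kernel, with unique liftings.*

An F-space $F$ is *locally pseudoconvex* if its topology is given by a sequence of $p_j$-seminorms, $0<p_j\le1$. This includes Fréchet and quasi-Banach spaces. Call $F$ a *quojection* if it has closed subspaces $N_1\supset N_2\supset\cdots$ such that each $F/N_j$ is locally bounded and every neighbourhood of zero contains some $N_j$. For Fréchet spaces this is the usual notion.

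**Theorem C.** *Let $F$ be a locally pseudoconvex F-space and $\Omega$ a probability space. Then $L_0(\Omega;F)$ is a lifting kernel if and only if $\Omega$ is purely atomic or $F$ is a quojection.*

In Faber's original setting we obtain the following.

**Corollary D.** *Let $E$ be a closed subspace of $L_0$.*

1. *$E$ has the lifting property in $L_0$ if and only if it is a lifting kernel. So the property depends only on the isomorphism type of $E$.*
2. *The property holds whenever $E$ is isomorphic to some $L_\varphi(F)$.*
3. *It holds, with uniqueness, whenever $E$ is the closed span of a sequence of independent random variables. Such a span can fail (G).*
4. *$L_0$ contains copies of $L_0([0,1);C^\infty(\mathbb T))$, and the property fails for every such copy.*

### Method and credit

To prove Theorem A, we construct linear liftings over sets of small measure, glue them, and show that the result is continuous.

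- The local step combines Hyers's argument [7] with the self-correction idea of Blum, Luby and Rubinfeld [1].
- The scheme of solving locally and gluing by plurality vote comes from direct sum and agreement testing [3, 4, 5]. Those theorems concern *most* small sets. We need an estimate for *every* small set, and prove it here.
- The continuity step is inspired by the boundedness theorem for $L_0$-valued measures [9, 12].
- Theorem B uses the dilation idea of [8], and Theorem C is modelled on the role of quojections in the splitting theory of Fréchet spaces [14].

None of the theorems just mentioned is assumed below.

## 2. Conventions and proof of Theorem B

Give $Y$ an F-norm with $\|\lambda y\|\le\|y\|$ for $|\lambda|\le1$, and give $Y/E$ the quotient F-norm. Given $T:L_0\to Y/E$, fix a map $s:L_0\to Y$, not necessarily linear, with
$$Qs(x)=Tx,\qquad \|s(x)\|\le2\|Tx\|.$$
Then $s(x)\to0$ as $x\to0$ in measure. In particular, this holds uniformly as $\mu(\operatorname{supp}x)\to0$, and uniformly as $\|x\|_\infty\to0$.

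Recall that an additive map between F-spaces which is continuous at zero is an operator.

**Proof of Theorem B.** Let $U_j=\{e\in E:\|e\|\le2^{-j}\}$. Choose $\delta_j>0$ such that $U_j$ absorbs every $V_j^{(n)}$, where $V_j=\{e\in E:\|e\|\le3\delta_j\}$. Choose successively finer finite partitions $\mathcal P_j$ of $[0,1)$ into intervals, such that $\|s(x)\|\le\delta_j$ whenever $x$ is supported in one cell of $\mathcal P_j$. Put $n_j=|\mathcal P_j|$ and
$$R_{j,t}x=t^{-1}\sum_{C\in\mathcal P_j}s(tx1_C)\qquad(t>0).$$
Each $R_{j,t}$ is continuous at zero and satisfies $QR_{j,t}=T$.

If $u,v$ are supported in the same cell of $\mathcal P_j$ and $0<\lambda\le1$, then $s(u+v)-s(u)-s(v)$ and $s(\lambda u)-\lambda s(u)$ lie in $V_j$. Summing such expressions gives, for $t\le t'$,
$$\begin{aligned}
R_{j,t}x-R_{j,t'}x&\in t^{-1}V_j^{(n_j)},\\
R_{j,t}x-R_{j+1,t}x&\in t^{-1}V_j^{(n_{j+1})},\\
R_{j,t}(x+y)-R_{j,t}x-R_{j,t}y&\in t^{-1}V_j^{(n_j)}.
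\end{aligned}$$
Choose increasing $t_j$ with $V_j^{(2n_{j+1})}\subset t_jU_j$, and set $S_j=R_{j,t_j}$. Then $S_jx-S_{j+1}x$ and $S_j(x+y)-S_jx-S_jy$ lie in $U_j$. So $S_j$ converges uniformly to an additive map $S$, continuous at zero, with $QS=T$.

For uniqueness, let $D:L_0\to E$ be an operator. A sufficiently fine partition shows that $D(L_0)\subset V_j^{(n)}$ for some $n$. Thus $U_j$ absorbs the linear space $D(L_0)$, and hence contains it. This holds for every $j$, so $D=0$. ∎

## 3. Almost additive maps into $L_\varphi(F)$

In Sections 3–5, $E=L_\varphi(F)$. By the Aoki–Rolewicz theorem we may assume that $|a+b|^p\le|a|^p+|b|^p$ on $F$, for some $0<p\le1$.

We also apply $\rho$ to $[0,\infty]$-valued functions. Note that $\rho(\max(h,h'))\le\rho(h)+\rho(h')$, and that $\rho(e)\to0$ as $e\to0$ in $E$. The families used in pointwise arguments below are countable, so we discard null sets without comment.

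Define
$$\nu(H)=\int_H\varphi(\omega,\infty)\,dm.$$
This measure has the same null sets as $m$. It need not be $\sigma$-finite.

**Lemma 1.**

(a) *A strongly measurable $f$ with $\nu\{f\ne0\}\le\varepsilon$ belongs to $W_\varepsilon$.*

(b) *If $G\subset W_\varepsilon$ is a countable additive subgroup, then $\nu\big(\bigcup_{f\in G}\{f\ne0\}\big)\le\varepsilon$.*

*Proof.* Part (a) is immediate. For (b), take $f_1,\dots,f_k\in G$ and put $g_n=\sum_i n^if_i\in G$. Then $|g_n|\to\infty$ on $\bigcup_i\{f_i\ne0\}$. Fatou's lemma bounds the $\nu$-measure of this union by $\liminf\rho(g_n/\varepsilon)\le\varepsilon$. Now exhaust $G$ by finite sets. ∎

**Lemma 2.** *There is a constant $K=K(p)$ with the following property. Let $\Gamma$ be a countable abelian group, and let $f:\Gamma\to E$ satisfy*
$$\Delta(x,y):=f(x+y)-f(x)-f(y)\in W_\varepsilon\qquad(x,y\in\Gamma).$$
*Then there is an additive $a:\Gamma\to E$ with $f(x)-a(x)\in W_{K\varepsilon}$ for all $x$.*

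*Proof.* Fix an invariant mean $\mathsf M$ on $\Gamma$. For a bounded family $(u_y)_{y\in\Gamma}$ in $L_\infty(m)$, define $\mathsf M_yu_y\in L_\infty(m)$ by
$$\int w\,\mathsf M_yu_y\,dm=\mathsf M_y\int wu_y\,dm\qquad(w\in L_1(m)).$$
This operation is positive, translation invariant and $L_\infty$-linear, and it fixes constant families. Since $1_{\bigcap_yH_y}\le\mathsf M_y1_{H_y}$, we have:

$(*)$ If $\mathsf M_y1_{H_y}<1$ a.e., then almost every $\omega$ lies outside some $H_y$.

*Claim.* If $h_y:\Omega\to[0,\infty]$ satisfy $\rho(h_y)\le b$, where $0<b<\infty$, then there is a measurable $\theta:\Omega\to(0,\infty]$ with
$$\rho(\theta/2)\le8b,\qquad \mathsf M_y1_{\{h_y>\theta\}}\le1/7.$$

To see this, define pointwise
$$q=\inf\{t\in\mathbb Q_{>0}:\mathsf M_y1_{\{h_y>t\}}\le1/7\}.$$
Let $h\ge0$ be a rational-valued simple function with $\rho(h)<\infty$ and $h<q$ on $\{h>0\}$. On that set, $\mathsf M_y1_{\{h_y>h\}}>1/7$. Therefore
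$$\rho(h)/7\le\mathsf M_y\int\varphi(\omega,h)1_{\{h_y>h\}}\,dm\le b.$$
By $\sigma$-finiteness and monotone convergence, $\rho(q)\le7b$. Choose a strictly positive measurable $h_*$ with $\rho(h_*)\le b$. Then $\theta=2\max(q,h_*)$ proves the claim, because $\theta>q$ wherever $q$ is finite, and $\theta=\infty$ elsewhere.

Apply the claim to $(|\Delta(x,y)|/\varepsilon)_y$ for each $x$. This gives $\theta_x$ with
$$\rho(\theta_x/2)\le8\varepsilon,\qquad \mathsf M_y1_{\{|\Delta(x,y)|>\varepsilon\theta_x\}}\le1/7.$$
Apply it again to $(\theta_x/2)_x$ and double the resulting function. This gives $\theta$ with
$$\rho(\theta/4)\le64\varepsilon,\qquad \mathsf M_x1_{\{\theta_x>\theta\}}\le1/7.$$

Suppose that $x_1+\dots+x_k=x_{k+1}+\dots+x_l$, with $l\le6$. Then
$$\Big|\sum_{i\le k}f(x_i)-\sum_{i>k}f(x_i)\Big|\le6^{1/p}\varepsilon\max_i\theta_{x_i}\quad\text{a.e.}\tag{1}$$
Indeed, for every $y$,
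$$f(x_1+\dots+x_k+y)-f(y)-\sum_{i\le k}f(x_i)=\sum_{i\le k}\Delta(x_i,x_{i+1}+\dots+x_k+y),$$
and there is a similar identity for $x_{k+1},\dots,x_l$. By invariance and $(*)$, at almost every $\omega$ some $y$ makes each of the $l$ error terms at most the corresponding $\varepsilon\theta_{x_i}$. Subtracting the two identities proves (1).

Again by $(*)$, for each $x$ and almost every $\omega$ there is $y$ with $\theta_y(\omega),\theta_{x+y}(\omega)\le\theta(\omega)$. Take the first such $y$ in a fixed enumeration of $\Gamma$, and put
$$g(x)(\omega)=f(x+y)(\omega)-f(y)(\omega).$$
Each $g(x)$ is strongly measurable. Applying (1) to relations with six and three terms gives
$$|g(x+x')-g(x)-g(x')|\le6^{1/p}\varepsilon\theta,\qquad |g(x)-f(x)|\le6^{1/p}\varepsilon\max(\theta,\theta_x).$$

On $\{\theta<\infty\}$, consecutive terms of $2^{-n}g(2^nx)$ differ by at most $2^{-n-1}6^{1/p}\varepsilon\theta$. So the limit $a(x)$ exists there and is additive in $x$. Put $a(x)=0$ on $\{\theta=\infty\}$. Then
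$$|f(x)-a(x)|\le K'\varepsilon\max(\theta,\theta_x),$$
with $K'$ depending only on $p$. Hence $\rho\big((f(x)-a(x))/(4K'\varepsilon)\big)\le72\varepsilon$. In particular $a(x)\in E$, and we may take $K=\max(4K',72)$. ∎

## 4. A gluing theorem

Let $\mathcal A$ be the algebra of finite unions of half-open dyadic intervals in $[0,1)$. Let $\mathcal D$ be the countable group of rational-valued $\mathcal A$-simple functions, and let $\mathcal D(A)$ consist of those supported in $A\in\mathcal A$. Additive maps on these groups are $\mathbb Q$-linear.

If $\ell$ is an additive $E$-valued map whose domain contains $\mathcal D(A)$, put
$$[\ell]_A=\bigcup_{x\in\mathcal D(A)}\{\omega:\ell(x)(\omega)\ne0\}.$$
Then $[\ell]_{A\cup B}=[\ell]_A\cup[\ell]_B$ and $[\ell+\ell']_A\subset[\ell]_A\cup[\ell']_A$.

**Proposition 3.** *Suppose that additive maps $\ell_A:\mathcal D(A)\to E$, $A\in\mathcal A$, satisfy*
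$$\alpha(\delta):=\sup\{\nu[\ell_A-\ell_B]_{A\cap B}:\mu(A),\mu(B)\le\delta\}\longrightarrow0\qquad(\delta\to0).$$
*Then there is an additive $\ell:\mathcal D\to E$ with $\nu[\ell-\ell_A]_A\to0$ as $\mu(A)\to0$.*

We first prove a finite version. Let $\mathcal I_n$ be the set of dyadic intervals of length $2^{-n}$. We identify subsets of $\mathcal I_n$ with their unions, and write $\ell_A(i)=\ell_A(1_i)$ for $i\in A\subset\mathcal I_n$.

**Lemma 4.** *Under the hypothesis of Proposition 3, for every $\eta>0$ there is $r>0$ with the following property. For all large $n$ there are strongly measurable $g_n(i):\Omega\to F$, $i\in\mathcal I_n$, such that*
$$\nu\{g_n(i)\ne\ell_A(i)\text{ for some }i\in A\}\le5\eta$$
*for every $A\subset\mathcal I_n$ with $\mu(A)\le r$.*

*Proof.* Choose $\delta=2^{-k}$ with $36\alpha(\delta)\le\eta$. Put $M=\delta^{-2}$, and let $n\ge k$. The sets $A,B,C$ below are subsets of $\mathcal I_n$ of measure at most $\delta$.

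*Step 1: boundedly many errors.* Let $R$ be a uniformly random subset of $\mathcal I_n$ of measure exactly $\delta$. The symbols $\mathbb P$ and $\mathbb E$ refer to this finite probability space.

At each $\omega$, let $d(A,B)$ be the number of $i\in A\cap B$ with $\ell_A(i)\ne\ell_B(i)$. Put $c_A=\mathbb P(d(A,R)>0)$, and call $A$ *good* at $\omega$ if $c_A\le1/4$. Put
$$b=\mathbb P(R\text{ is not good}),\qquad w_A=8b+4c_A.$$
We have $\int c_A\,d\nu\le\alpha(\delta)$ and $b\le4\mathbb Ec_R$. Hence
$$\int w_A\,d\nu\le36\alpha(\delta)\le\eta.\tag{2}$$

Now fix $\omega$. If $A$ and $B$ are good, then with probability at least $1/2$ the set $R$ disagrees with neither of them. In that case it misses every point at which $A$ and $B$ disagree. So $(1-\delta)^{d(A,B)}\ge1/2$, and
$$d(A,B)\le1/\delta\qquad(A,B\text{ good}).\tag{3}$$

Let $J=\{i:\mathbb P(R\text{ is not good}\mid i\in R)>1/2\}$ and $\lambda=\delta|J|$. Since $\mathbb E|R\cap J|^2\le\lambda+\lambda^2$, the Cauchy–Schwarz inequality gives
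$$\lambda/2\le\mathbb E\big(|R\cap J|\,1_{\{R\text{ not good}\}}\big)\le\sqrt{b(\lambda+\lambda^2)}.$$
Thus $|J|\le8b/\delta$ whenever $b\le1/8$.

Let $g(i)$ be a most frequent value of $\ell_R(i)$ among the good sets $R$ containing $i$. Break ties by a fixed ordering of the sets $R$, and put $g(i)=0$ if there is no such set. This defines a strongly measurable function of $\omega$. Put
$$D_A=\{i\in A:g(i)\ne\ell_A(i)\}.$$
If $i\in D_A\setminus J$, then at least half of the good sets $R\ni i$ have $\ell_R(i)\ne\ell_A(i)$. These sets have total probability at least $\delta/4$. For good $A$, summing over $i$ and using (3) gives
$$\frac\delta4|D_A\setminus J|\le\mathbb E\big(d(A,R)1_{\{R\text{ good}\}}\big)\le\frac{c_A}\delta.$$

If $w_A\le1$, then $A$ is good and $b\le1/8$, so $|D_A|\le Mw_A$. Hence the integer-valued function $t_A=\min(|D_A|,M)$ satisfies $t_A\le Mw_A$ everywhere. By (2),
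$$\int t_A\,d\nu\le M\eta,\qquad\nu\{t_A=M\}\le\eta.\tag{4}$$

*Step 2: removing the errors.* Choose $0<r_0\le\delta$ with $M\alpha(r_0)\le\eta$, and put $r=2^{-M}r_0$. These numbers do not depend on $n$.

For $0<u\le\delta$, the function
$$\Phi(u)=\max_{\mu(A)\le u}\int t_A\,d\nu$$
is nondecreasing with values in $[0,M\eta]$. So some $u\in\{2^{-j}r_0:1\le j\le M\}$ satisfies $\Phi(2u)-\Phi(u)\le\eta$. Let $B$ attain $\Phi(u)$. Define $g_n(i)=\ell_B(i)$ for $i\in B$, and $g_n(i)=g(i)$ otherwise.

Let $\mu(A)\le r$ and put $C=A\cup B$, so that $\mu(C)\le2u\le r_0$. The set $H=[\ell_C-\ell_B]_B$ has $\nu(H)\le\eta/M$. Off $H$ we have $D_C\cap B=D_B$, and therefore $t_C\ge t_B$. Moreover,
$$\int_{\Omega\setminus H}(t_C-t_B)\,d\nu\le\Phi(2u)-\Phi(u)+M\nu(H)\le2\eta.$$
Together with (4), this shows that
$$H\ \cup\ \{t_C>t_B\}\ \cup\ \{t_B=M\}\ \cup\ [\ell_C-\ell_A]_A$$
has $\nu$-measure at most $5\eta$. Outside this set $t_C=t_B<M$, so $D_C=D_B\subset B$. There $g_n(i)=\ell_C(i)$ for all $i\in C$, and hence $g_n(i)=\ell_A(i)$ for all $i\in A$. ∎

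**Proof of Proposition 3.**

*Step 1: a global map with small error.* Fix $\eta$ and take $r$ from Lemma 4. For $A\in\mathcal A$ with $\mu(A)\le r$ and for large $n$, let $H_A^n$ be the exceptional set in that lemma. Let $u_A$ be the weak* limit of $1_{H_A^n}$ in $L_\infty(m)$ along a fixed free ultrafilter.

The density of $\nu$ is an increasing limit of nonnegative $m$-integrable functions, so $\int u_A\,d\nu\le5\eta$. Thus $G_A=\{u_A<1/2\}$ satisfies
$$\nu(\Omega\setminus G_A)\le10\eta.$$

Let $\mu(A),\mu(B)\le r$ and $x\in\mathcal D(A\cap B)$. For all large $n$ we have $\{\ell_A(x)\ne\ell_B(x)\}\subset H_A^n\cup H_B^n$. So $u_A+u_B\ge1$ on the set on the left. Consequently $\ell_A(x)=\ell_B(x)$ on $G_A\cap G_B$.

For fixed $\omega$, the $\mathbb Q$-linear maps $x\mapsto\ell_A(x)(\omega)$ with $\omega\in G_A$ are therefore pairwise compatible. They have a common linear extension to
$$\mathcal D_\omega=\sum_{A:\ \omega\in G_A}\mathcal D(A).$$
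Indeed, any finite linear relation can be checked interval by interval on a sufficiently fine dyadic partition.

Enumerate $\mathcal D=\{x_1,x_2,\dots\}$. Extend further to $\mathcal D$ by assigning the value zero to each $x_k$ that is not in $\mathcal D_\omega+\operatorname{span}_{\mathbb Q}(x_1,\dots,x_{k-1})$. Call the result $x\mapsto\ell'(x)(\omega)$.

For each $x$, this construction divides $\Omega$ into countably many measurable sets, on each of which $\ell'(x)$ is a fixed finite sum of functions $\ell_A(y)$. So $\ell'(x)$ is strongly measurable.

If $\mu(A)\le r$ and $x\in\mathcal D(A)$, then $\ell'(x)-\ell_A(x)$ vanishes on $G_A$. Hence $\ell'(x)\in E$ by Lemma 1(a). Such $x$ span $\mathcal D$. We have obtained an additive $\ell':\mathcal D\to E$ with
$$\limsup_{\mu(A)\to0}\nu[\ell'-\ell_A]_A\le10\eta.\tag{5}$$

*Step 2: locating the error.* Let $\psi:\mathcal D\to E$ be additive. Put $c(\delta)=\sup_{\mu(A)\le\delta}\nu[\psi]_A$, and suppose that $c=\lim_{\delta\to0}c(\delta)$ is finite. We claim that some $H\subset\Omega$ satisfies
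$$\nu(H)=c,\qquad\nu([\psi]_A\setminus H)\to0\quad\text{as }\mu(A)\to0.\tag{6}$$

Choose $A_j$ with $\mu(A_j)\le2^{-j}$ and $\nu[\psi]_{A_j}\to c$. Put $Z_n=\bigcup_{j>n}[\psi]_{A_j}$. Taking finite unions and passing to the limit gives
$$c\le\nu(Z_n\cup[\psi]_A)\le c(2^{-n}+\mu(A))\qquad(A\in\mathcal A).$$
With $A=\emptyset$, this shows that $H=\bigcap_nZ_n$ has measure $c$. For nonempty $A$, it then gives $\nu([\psi]_A\setminus H)\le c(2\mu(A))-c$. This proves (6).

*Step 3: passing to zero error.* By (5), choose additive $\ell^k:\mathcal D\to E$ with $\limsup_{\mu(A)\to0}\nu[\ell^k-\ell_A]_A\le2^{-k}$. Apply (6) to $\psi_k=\ell^{k+1}-\ell^k$, obtaining sets $H_k$ with $\nu(H_k)\le2^{1-k}$. Define
$$\ell=\ell^1+\sum_{k\ge1}1_{H_k}\psi_k.$$
By the Borel–Cantelli lemma, the sum has finitely many nonzero terms at almost every point. It is supported on a set of finite $\nu$-measure, so $\ell$ is additive with values in $E$. Finally,
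$$\ell-\ell^k=\sum_{j\ge k}1_{H_j}\psi_j-\sum_{j<k}1_{\Omega\setminus H_j}\psi_j.$$
By (6), $\limsup_{\mu(A)\to0}\nu[\ell-\ell_A]_A\le2^{-k}+2^{2-k}$ for every $k$. ∎

## 5. Proof of Theorem A

Identify $E=L_\varphi(F)$ with a closed subspace of $Y$. Let $T$ and $s$ be as in Section 2.

### Step 1. A lifting on $\mathcal D$ that is small on small supports

Choose any $\mathbb Q$-linear $S_0:\mathcal D\to Y$ with $QS_0=T|_{\mathcal D}$. The map $s-S_0$ takes values in $E$. Its additive defect is $s(x+y)-s(x)-s(y)$, which tends to zero uniformly on $\mathcal D(A)$ as $\mu(A)\to0$.

Apply Lemma 2 on $\mathcal D(A)$ when $\mu(A)$ is sufficiently small, and put $\ell_A=0$ for the other $A$. We obtain additive maps $\ell_A:\mathcal D(A)\to E$ with
$$\sup_{x\in\mathcal D(A)}\|S_0x+\ell_A(x)\|\to0\qquad(\mu(A)\to0).$$
Hence the group $(\ell_A-\ell_B)(\mathcal D(A\cap B))$ lies in any prescribed $W_\varepsilon$ once $\mu(A)$ and $\mu(B)$ are small. By Lemma 1(b), Proposition 3 applies.

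Let $\ell$ be the resulting map and put $S=S_0+\ell$. Then $S$ is $\mathbb Q$-linear and $QS=T|_{\mathcal D}$. By Lemma 1(a),
$$\sup\{\|Sx\|:x\in\mathcal D,\ \mu(\operatorname{supp}x)\le\delta\}\to0\qquad(\delta\to0).\tag{7}$$
It remains to control $S$ on uniformly small functions.

### Step 2. The set $\{S1_A:A\in\mathcal A\}$ is bounded

Suppose not. Then there is $c>0$ such that for every $r>0$ some $A\in\mathcal A$ has $\|rS1_A\|>2c$. Fix an integer $\kappa\ge2^{1/p}$, so that $|a+b|\le\kappa\max(|a|,|b|)$ in $F$. Make the following choices, in order.

- Choose $\beta>0$ with $\|e\|\le c$ for all $e\in W_\beta$.
- Choose $0<\gamma\le c$ such that $\rho(e)\le\beta/33$ whenever $e\in E$ and $\|e\|\le2\gamma$.
- By (7), choose $n\ge1$ such that $\|Sx\|\le\gamma$ whenever $\mu(\operatorname{supp}x)\le2/n$.
- Choose a finite partition $\mathcal P_0$ of $[0,1)$ into dyadic intervals of length at most $1/n$. Put $N=2^n|\mathcal P_0|$.
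- Choose $0<\gamma'\le\gamma$ such that $\rho(e)\le\beta/(2N)$ whenever $e\in E$ and $\|e\|\le2\gamma'$.
- Choose a rational $r_0>0$ with $\|s(r_01_C)\|\le\gamma'/N$ for all $C\in\mathcal A$. Put $\tau=r_0\kappa^{-n-1}$.

We construct partitions $\mathcal P_1,\dots,\mathcal P_n$. Given $\mathcal P_{k-1}$, choose a rational $t_k\in(0,\tau]$ with
$$\|\kappa t_kS1_C\|\le\gamma'\qquad(C\in\mathcal P_{k-1}).$$
Next choose a rational $0<r_k\le\min(r_0,\beta N^{-1/p}t_k)$, and $A_k\in\mathcal A$ with $\|r_kS1_{A_k}\|>2c$. Let $\mathcal P_k$ be obtained by cutting the cells of $\mathcal P_{k-1}$ with $A_k$. Each cell has at most two children, so $|\mathcal P_k|\le N$.

For $C\in\mathcal P_n$ put $L1_C=S1_C-r_0^{-1}s(r_01_C)\in E$. Extend $L$ linearly to rational $\mathcal P_n$-simple functions. Then
$$\|Lx-Sx\|\le\gamma'\qquad\text{if }\|x\|_\infty\le r_0.\tag{8}$$

Define functions on $\Omega$ by
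$$v_k=\max_{C\in\mathcal P_k}|L1_C|,\qquad h_k=v_k1_{\{v_k>\kappa v_{k-1}\}}.$$
By (8), $\|r_kL1_{A_k}\|>c$, so $r_kL1_{A_k}\notin W_\beta$. Since $|r_kL1_{A_k}|/\beta\le t_kv_k$, we get $\rho(t_kv_k)>\beta$.

Also by (8), $\|\kappa t_kL1_C\|\le2\gamma'$ for $C\in\mathcal P_{k-1}$. Hence $\rho(\kappa t_kv_{k-1})\le\beta/2$. As $v_k\le\max(h_k,\kappa v_{k-1})$ and $t_k\le\tau$, it follows that
$$\rho(\tau h_k)\ge\beta/2\qquad(1\le k\le n).\tag{9}$$

We next show that many cells carry large values. Fix $\omega$ and $t>0$. Let $N_k$ count the cells $C\in\mathcal P_k$ with $|L1_C|>t\kappa^{-k}$. Every cell counted by $N_{k-1}$ has a child counted by $N_k$.

Suppose that $h_k>t$. A cell attaining $v_k$ cannot equal its parent, since $v_k>\kappa v_{k-1}$. The same inequality forces its sibling $C'$ to satisfy $|L1_{C'}|\ge v_k/\kappa>t\kappa^{-k}$. So both siblings are counted, and $N_k\ge N_{k-1}+1$. Therefore
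$$\#\{C\in\mathcal P_n:\kappa^n|L1_C|>t\}\ge\#\{1\le k\le n:h_k>t\}.\tag{10}$$

Select the cells of $\mathcal P_n$ independently, each with probability $1/(4n)$. Let $\mathcal U$ be the selected family if its total measure is at most $2/n$, and let $\mathcal U=\emptyset$ otherwise.

Then $\mathcal U$ meets any given family of $j\le n$ cells with probability at least $j/(8n)$. To see this, fix one of the $j$ cells. Consider the event that it is selected, the other $j-1$ are not, and the remaining selected cells have total measure at most $1/n$. By independence, the union bound and Markov's inequality, this event has probability at least $\frac1{4n}(1-\frac14-\frac14)$. These $j$ events are disjoint.

Put $w=\max_{C\in\mathcal U}|L1_C|$, with $w=0$ if $\mathcal U$ is empty. By (10), at each $\omega$,
$$\mathbb P(\kappa^nw>t)\ge\frac1{8n}\sum_{k=1}^n1_{\{h_k>t\}}.$$
Integrate with respect to the Stieltjes measure $d_t\varphi(\omega,\tau t)$, and then with respect to $m$. Using (9), we obtain
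$$\mathbb E\,\rho(r_0w/\kappa)\ge\beta/16.\tag{11}$$

On the other hand, fix $\mathcal U$ and let $x=r_0\sum_{C\in\mathcal U}\pm1_C$. For every choice of signs, $\|Lx\|\le2\gamma$, so $\rho(Lx)\le\beta/33$. At each $\omega$, changing the sign of a largest term shows that $|Lx|\ge r_0w/\kappa$ for at least half of the choices. Averaging over the signs gives
$$\rho(r_0w/\kappa)\le2\beta/33<\beta/16.$$
This contradicts (11).

### Step 3. Continuity

Let $\Gamma=\{u\in\mathcal D:0\le u<1\}$, with pointwise addition modulo $1$, denoted by $\oplus$. This is a countable torsion group, so every additive map $\Gamma\to E$ is zero.

For rational $r>0$, define $f_r:\Gamma\to E$ by $f_r(u)=S(ru)-s(ru)$. Given $u,v\in\Gamma$, we have $u+v-(u\oplus v)=1_A$ for some $A\in\mathcal A$. Hence
$$f_r(u\oplus v)-f_r(u)-f_r(v)=-rS1_A-s(r(u\oplus v))+s(ru)+s(rv).$$
By Step 2, this tends to zero uniformly in $u,v$ as $r\to0$. Lemma 2 now shows that $f_r\to0$ uniformly on $\Gamma$. Thus $\sup_{u\in\Gamma}\|S(ru)\|\to0$.

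Every $x\in\mathcal D$ with $\|x\|_\infty<r$ equals $ru-rv$ for some $u,v\in\Gamma$. So $Sx\to0$ as $\|x\|_\infty\to0$. The decomposition $x=x1_{\{|x|<r\}}+x1_{\{|x|\ge r\}}$, together with (7), shows that $S$ is continuous at zero for convergence in measure.

Since $\mathcal D$ is a dense subgroup of $L_0$, the map $S$ extends to a continuous additive map $L_0\to Y$. This extension is an operator, and $QS=T$.

### Uniqueness

Let $D:L_0\to E$ be an operator. Lemma 1(b) gives $\nu[D]_A\to0$ as $\mu(A)\to0$. So for all sufficiently small $A$, the set $[D]_A$ meets $\{\varphi(\cdot,\infty)=\infty\}$ in a null set. The same holds for any fixed atom, since an atom has positive $\nu$-measure.

Partitioning $[0,1)$ into small sets shows that every $Dx$, $x\in\mathcal D$, vanishes on $\{\varphi(\cdot,\infty)=\infty\}$ and on every atom. Under the hypothesis of the theorem, $D=0$.

For the last assertion of Theorem A, lift an isomorphism $L_0\to Y/E$. This gives $Y\cong E\oplus L_0\cong L_0$. ∎

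## 6. Proof of Theorem C

Let $(\Omega,m)$ be a probability space and put $E=L_0(\Omega;F)$.

**Sufficiency.** If $\Omega$ is purely atomic, then $E$ is a finite or countable power of $F$. It is locally pseudoconvex, so it satisfies (G), and Theorem B applies.

Suppose that $F$ is a quojection. Put $N_0=F$ and $E_j=L_0(\Omega;N_j)$. The natural map $E_{j-1}\to L_0(\Omega;N_{j-1}/N_j)$ has kernel $E_j$.

This map is onto. To see this, write a function in the target as a series of countably valued functions, whose terms after the first have summable uniform bounds in the F-norm. Then lift each term, at most doubling these bounds.

By the open mapping theorem, $E_{j-1}/E_j\cong L_0(\Omega;N_{j-1}/N_j)$. Since $N_{j-1}/N_j$ is a quasi-Banach space, this is a lifting kernel by Theorem A.

Given $E\subset Y$ and $T_0:L_0\to Y/E$, we can therefore lift successively to operators $T_j:L_0\to Y/E_j$. The diameters of the $E_j$ tend to zero. So the nested closed cosets $T_jx$ meet in exactly one point $Sx$. The map $S$ is linear and lifts $T_0$. It is continuous because
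$$\|Sx\|\le\|T_jx\|+\operatorname{diam}E_j\qquad\text{for every }j.$$

**Necessity.** Suppose that $\Omega$ has a nonatomic part $\Omega_0$ of positive measure, and that $F$ is not a quojection. Choose increasing homogeneous $p_j$-seminorms $|\cdot|_j$ defining the topology of $F$. Let $F_j$ be the completion of $(F/\ker|\cdot|_j,|\cdot|_j)$. Write $\pi_j:F\to F_j$ and $\pi_{jk}:F_k\to F_j$, $k\ge j$, for the natural maps.

If $\pi_{jk}F_k=\pi_jF$, then the natural map $F/\ker\pi_j\to F_k/\ker\pi_{jk}$ is a continuous bijection of F-spaces. In that case $F/\ker\pi_j$ is locally bounded. As $F$ is not a quojection, there must be a $j$ for which this equality fails for every $k\ge j$. Fix this $j$ and choose
$$a_k\in F_k,\qquad\pi_{jk}a_k\notin\pi_jF\qquad(k\ge j).$$

Embed $F$ as a closed subspace of $G=\prod_iF_i$. Then $E$ is a closed subspace of $Y=L_0(\Omega;G)$, which has the F-norm
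$$\|y\|=\sum_{i\ge1}2^{-i}\int\min(1,|y_i|_i^{p_i})\,dm.$$
Put $u_k=(\pi_{1k}a_k,\dots,\pi_{kk}a_k,0,0,\dots)\in G$. The first $k$ coordinates of $u_k$ can be approximated simultaneously by elements of $F$. Hence $\|Q(hu_k)\|\le2^{-k}$ for every scalar $h\in L_0(\Omega)$.

Choose disjoint nondegenerate intervals $J_k\subset[0,1)$ and uniformly distributed measurable maps $\tau_k:\Omega_0\to J_k$. The series
$$Tx=\sum_{k\ge j}Q\big(1_{\Omega_0}(x\circ\tau_k)u_k\big)$$
converges uniformly and defines an operator $L_0\to Y/E$.

Suppose that $S$ lifts $T$. Then $S1_{J_k}=1_{\Omega_0}u_k-f_k$ for some $f_k\in E$. By the choice of $a_k$, the $j$-th coordinate of this function is nonzero almost everywhere on $\Omega_0$. Thus
$$\sup_{t>0}\|S(t1_{J_k})\|\ge2^{-j}m(\Omega_0)\qquad(k\ge j).$$
Since $\mu(J_k)\to0$, this contradicts the continuity of $S$. ∎

## 7. Proof of Corollary D

**(1)** One implication is trivial. Suppose that $E$ has the lifting property in $L_0$. Let $E$ also be embedded in an F-space $Y$, and let $T:L_0\to Y/E$ be an operator. Form the push-out
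$$Z=(Y\oplus L_0)/\{(e,-e):e\in E\}.$$
There are surjective operators $q_1:Z\to Y/E$ and $q_2:Z\to L_0/E$, given by $q_1[y,f]=y+E$ and $q_2[y,f]=f+E$. By the open mapping theorem, $f\mapsto[0,f]$ identifies $L_0$ with $\ker q_1$, and $y\mapsto[y,0]$ identifies $Y$ with $\ker q_2$.

Since $L_0$ is a lifting kernel, there is an operator $R:L_0\to Z$ with $q_1R=T$. By hypothesis, $q_2R$ lifts to an operator $R':L_0\to L_0$. Then $Rx-[0,R'x]\in\ker q_2$, so it equals $[Sx,0]$ for an operator $S:L_0\to Y$. Applying $q_1$ gives $QS=T$.

**(2)** This is a special case of Theorem A.

**(3)** First let $(\eta_n)$ be independent, symmetric and nonzero. Put $\varphi(n,t)=\mathbb E\min(1,t^2\eta_n^2)$. We use the classical fact that a sequence of finite sums $\sum_na_n\eta_n$ tends to zero in probability if and only if the corresponding quantities $\sum_n\varphi(n,|a_n|)$ tend to zero.

For completeness, sufficiency follows from truncation and Chebyshev's inequality. For necessity, let $\chi_n$ be the real characteristic function of $a_n\eta_n$. Then $\prod_n\chi_n\to1$ uniformly on $[0,1]$, so eventually all the factors are positive there. Hence $\sum_n(1-\chi_n)\le-\log\prod_n\chi_n\to0$ uniformly. Now integrate, using $\int_0^1(1-\cos tz)\,dt\ge c\min(1,z^2)$ for an absolute constant $c>0$.

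Since $\varphi(n,2t)\le4\varphi(n,t)$, finitely supported sequences are dense in the Musielak–Orlicz sequence space $\ell_\varphi$, and convergence to zero in $\ell_\varphi$ is equivalent to $\rho\to0$. So the closed span of $(\eta_n)$ is isomorphic to $\ell_\varphi$. By Theorem A, it is a lifting kernel with unique liftings.

Now let $E$ be the closed span of any independent sequence $(\xi_n)$. Define $\sigma f(t,t')=f(t)-f(t')$. For the F-norms $\int\min(1,|f|)$, Fubini's theorem gives
$$\operatorname{dist}(f,\mathbb R1)\le\|\sigma f\|\le2\operatorname{dist}(f,\mathbb R1).$$
As $E+\mathbb R1$ is closed, $\sigma(E)$ is closed. It is therefore the closed span of the independent symmetric variables $\sigma\xi_n$.

Thus both $E'=E\cap\mathbb R1$ and $E/E'\cong\sigma(E)$ are lifting kernels with unique liftings. An operator $L_0\to L_0/E$ lifts uniquely to $L_0/E'$, and then uniquely to $L_0$.

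For an example failing (G), let $\xi_n$ be independent with characteristic functions $\exp(-|t|^{1/n})$. The topology of their span is given by the F-norm
$$\Big\|\sum_na_n\xi_n\Big\|=\sum_n|a_n|^{1/n}.$$
Each vector $\delta^n\xi_n$ has F-norm $\delta$. For every $\lambda>0$, however,
$$\Big\|\lambda\sum_{n=N+1}^{N+k}\delta^n\xi_n\Big\|\longrightarrow k\delta\qquad(N\to\infty).$$
So the unit ball does not absorb the $k$-fold sum of the $\delta$-ball when $k\delta>1$. This subspace is covered neither by Faber's theorem nor by his remark.

**(4)** The Fréchet space $F=C^\infty(\mathbb T)$ has a continuous norm and is not normable, so it is not a quojection. The Sobolev norms embed it in $\ell_2^{\mathbb N}$. Independent Gaussian variables embed $\ell_2$ in $L_0$, and $L_0^{\mathbb N}\cong L_0$. Hence $L_0([0,1);F)$ embeds in $L_0([0,1);L_0)\cong L_0$. By Theorem C it is not a lifting kernel. By (1), none of its copies has the lifting property in $L_0$. ∎

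## References

1. M. Blum, M. Luby and R. Rubinfeld, *Self-testing/correcting with applications to numerical problems*, J. Comput. System Sci. 47 (1993).
2. F. Cabello Sánchez, *Nonlinear centralizers with values in $L_0$*, Nonlinear Anal. 88 (2013).
3. R. David, I. Dinur, E. Goldenberg, G. Kindler and I. Shinkar, *Direct sum testing*, SIAM J. Comput. 46 (2017).
4. I. Dinur, Y. Filmus and P. Harsha, *Agreement tests on graphs and hypergraphs*, arXiv:1711.09426.
5. I. Dinur and D. Steurer, *Direct product testing*, Proc. 29th IEEE Conference on Computational Complexity (2014).
6. R. G. Faber, *A lifting theorem for locally convex subspaces of $L_0$*, Studia Math. 115 (1995); arXiv:math/9504204.
7. D. H. Hyers, *On the stability of the linear functional equation*, Proc. Nat. Acad. Sci. USA 27 (1941).
8. N. J. Kalton and N. T. Peck, *Quotients of $L_p(0,1)$ for $0\le p<1$*, Studia Math. 64 (1979).
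9. N. J. Kalton, N. T. Peck and J. W. Roberts, *$L_0$-valued vector measures are bounded*, Proc. Amer. Math. Soc. 85 (1982).
10. J. Musielak, *Orlicz Spaces and Modular Spaces*, Lecture Notes in Math. 1034, Springer, 1983.
11. N. T. Peck and T. Starbird, *$L_0$ is $\omega$-transitive*, Proc. Amer. Math. Soc. 83 (1981).
12. M. Talagrand, *Les mesures vectorielles à valeurs dans $L^0$ sont bornées*, Ann. Sci. École Norm. Sup. 14 (1981).
13. P. Turpin, *Convexités dans les espaces vectoriels topologiques généraux*, Dissertationes Math. 131 (1976).
14. D. Vogt, *On the functors $\operatorname{Ext}^1(E,F)$ for Fréchet spaces*, Studia Math. 85 (1987).
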